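\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\SWG}{\mathcal{SWG}}
\newcommand{\SWGreg}{3\text{-}\mathcal{SWG}(n)}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prc}[1]{\mathbf{Pr}\left(#1\right)}

\title{A Short Proof of the Percolation Threshold\\ in One-Dimensional Small-World Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Becchetti, Clementi, Denni, Pasquale, Trevisan and Ziccardi that locates the bond percolation threshold of a cycle with added random edges. We relabel the nodes at random, run an ordinary breadth-first search, and compute the expected change in the weight of its queue. This one computation gives the small components below the threshold and the linear-size subgraph of logarithmic diameter above it.

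The argument also applies to a cycle with a random perfect matching. There it gives a logarithmic bound on the spreading time of the Reed-Frost process, where the original analysis gave a linear one.
\end{abstract}

\section{Introduction}

Bond percolation keeps each edge of a graph $G$ independently with probability $p$. The surviving edges form the \emph{percolation graph} $G_p$. One asks for which $p$ this graph has a large component, and how far apart the nodes of that component are.

Both questions matter for epidemics. In the \emph{Reed-Frost} (RF) process a set $I_0$ of sources starts out infectious. An infectious node has one time step in which to infect each susceptible neighbor, independently with probability $p$, and then recovers for good. Since no edge is tried twice, the process can be coupled with percolation so that the nodes infected at time $t$ are those at distance $t$ from $I_0$ in $G_p$ \cite{KKT}.

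Becchetti et al.~\cite{BCDPTZ} analyzed percolation on two models of small-world graphs. Much of their effort goes into keeping different local outbreaks from running into each other along the cycle. We show that this difficulty disappears if the cycle is treated as random too, and is revealed only as the search needs it.

\subsubsection*{One-dimensional small-world graphs}

Both models add random edges to a cycle, which we call the \emph{ring}. The first is a variant \cite{NW,MN} of the Watts--Strogatz model \cite{WS}. The second was studied by Bollob\'as and Chung \cite{BC}. In both, an edge that is supplied twice counts once.

\begin{definition}[$\SWG(n,c/n)$]
Take a ring on $n$ nodes and add each pair of nodes as an edge, independently, with probability $c/n$.
\end{definition}

\begin{definition}[$\SWGreg$]
Take a ring on an even number $n$ of nodes and add a uniformly random perfect matching.
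\end{definition}

\section{Our Contribution}

Throughout, $c>0$ and $\varepsilon\in(0,1)$ are constants, $n$ is large in terms of them, and logarithms are natural. As in \cite{BCDPTZ}, \emph{w.h.p.} means with probability $1-n^{-\Omega(1)}$.

\subsection{Tight thresholds for bond percolation}

Our main contribution is a new proof of \cite[Theorem 2.1]{BCDPTZ}. We state it with the dependence on $\varepsilon$ that the proof provides.

\begin{theorem}[Percolation on $\SWG(n,c/n)$]\label{thm:main}
Let $G$ be drawn from $\SWG(n,c/n)$, and put
\[
p^*=\frac{\sqrt{c^2+6c+1}-c-1}{2c}.
\]
Each of the following holds with probability at least $1-1/n$ over the choice of $G$ and $G_p$.
\begin{enumerate}
\item If $p>p^*+\varepsilon$, some set of $\Omega_c(\varepsilon n)$ nodes induces a subgraph of $G_p$ of diameter $\bigO_c(\varepsilon^{-2}\log n)$.
\item If $p<p^*-\varepsilon$, every component of $G_p$ has $\bigO_c(\varepsilon^{-2}\log n)$ nodes.
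\end{enumerate}
\end{theorem}

The same proof gives \cite[Theorem 2.2]{BCDPTZ}, together with the diameter bound that was left unproved there.

\begin{theorem}[Percolation on $\SWGreg$]\label{thm:reg}
Both claims of Theorem~\ref{thm:main} hold for $G$ drawn from $\SWGreg$, with $p^*=1/2$ and absolute implied constants.
\end{theorem}

\subsection{Applications to epidemic processes}

We also recover \cite[Theorems 2.4 and 2.5]{BCDPTZ}. For $\SWGreg$, the time bound in Claim~1 below improves on the $\bigO(n)$ bound of that paper.

\begin{cor}[The RF process]\label{cor:rf}
In either model, with the corresponding $p^*$, run the RF process from a fixed nonempty set $I_0$. The following hold, with implied constants that depend only on $c$ and $\varepsilon$.
\begin{enumerate}
\item If $p>p^*+\varepsilon$, then with probability $\Omega(1)$ the process infects $\Omega(n)$ nodes by time $\bigO(\log n)$. If $|I_0|\ge\log n$, it does so w.h.p.
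\item If $p<p^*-\varepsilon$, then w.h.p. it ends by time $\bigO(\log n)$, having infected $\bigO(|I_0|\log n)$ nodes.
\end{enumerate}
\end{cor}

\subsubsection*{Roadmap}

Section~\ref{sec:overview} defines the search and states the key lemma, and Section~\ref{sec:related} discusses earlier work. Appendices \ref{app:prelim}--\ref{app:below} complete the proof of Theorem~\ref{thm:main}, using no result from the literature. Appendix~\ref{app:reg} proves Theorem~\ref{thm:reg}, and Appendix~\ref{app:rf} proves Corollary~\ref{cor:rf}.

\section{Overview of Our Analysis}\label{sec:overview}

\subsection{Analysis of bond percolation in the \texorpdfstring{$\SWG(n,c/n)$}{SWG(n,c/n)} model}\label{ssec:setup}

\noindent\textbf{Hiding the ring.}
In $G_p$, ring edges are present with probability $p$ and other pairs with probability $q=pc/n$, all independently. Define $a$ by $(1-a)(1-q)=1-p$, so that $0\le p-q\le a\le p$. Then $G_p$ is distributed as the union of two independent graphs: the \emph{open} edges of the ring, where each ring edge is open with probability $a$, and the \emph{shortcuts}, where each pair of nodes is a shortcut with probability $q$.

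Now relabel the nodes by a uniformly random permutation. This changes neither component sizes nor distances. The ring becomes a \emph{uniformly random directed Hamilton cycle}, and the shortcuts remain independent of it. To \emph{reveal} a ring edge at $v$ is to look up the successor (or predecessor) of $v$ and whether the edge to it is open. The direction serves only this purpose, and edges can be crossed both ways.

\medskip
\noindent\textbf{The search.}
We run a breadth-first search (BFS) with a first-in first-out queue. A node is \emph{discovered} once it has been enqueued. It is \emph{fresh} if it is undiscovered and no ring edge at it has been revealed. Ties are broken by a fixed rule.

\begin{algorithm}[H]
\caption{\textsc{BFS with restarts} from a node $s$}\label{alg:bfs}
Start with an empty queue. For $k=0,1,\dots,n-1$, perform \emph{step $k$}:
\begin{enumerate}
\item If the queue is empty, enqueue an undiscovered node, called a \emph{root}. Take $s$ if $k=0$, and later take a fresh node whenever there is one.
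\item Dequeue a node and call it $v_k$.
\item Reveal, one at a time, the unrevealed ring edges at $v_k$. Whenever such an edge is open and leads to an undiscovered node, enqueue that node.
\item Enqueue every undiscovered node that is joined to $v_k$ by a shortcut.
\end{enumerate}
\end{algorithm}

\emph{Time $k$} is the moment just after line~1 of step $k$. Let $Q_k$ be the queue at that time, and let $m_k=k+|Q_k|$. The nodes discovered by time $k$ are exactly $v_0,\dots,v_{m_k-1}$.

\medskip
\noindent\textbf{The weight of the queue.}
A node reached by a shortcut typically has two ring edges left to try, while a node reached along the ring has one. To account for this, let $r(v)\in\{0,1,2\}$ be the current number of revealed ring edges at $v$, and give $v$ the weight
\[
w(v)=1+a-a\,r(v)\in[0,2].
\]
Let $\Delta_k$ be the change in the total weight of the queue during lines 2--4 of step $k$, and let $S_k=\Delta_0+\dots+\Delta_{k-1}$. Thus $S_k$ is the weight of $Q_k$ minus the weights that the roots so far had when they were enqueued. Consequently,
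\begin{equation}\label{eq:S}
S_k\le 2|Q_k|,\qquad\text{and}\qquad S_k\ge-2\ \text{ if $s$ is the only root up to time $k$.}
\end{equation}
The weights are chosen so that, up to collisions, the mean of $\Delta_k$ does not depend on which kind of node is dequeued. Write $\E_k$ for expectation given everything the search has seen by time $k$.

\begin{lemma}[Drift]\label{lem:drift}
Let $\mu=a+pc(1+a)-1$. At every step $k$,
\[
\mu-(12+6c)\frac{m_k}{n}\ \le\ \E_k[\Delta_k]\ \le\ \mu
\qquad\text{and}\qquad
\E_k\big[e^{|\Delta_k|}\big]\le e^{4+7c}.
\]
\end{lemma}

The polynomial $p+pc(1+p)-1$ vanishes at $p^*$ and has slope at least $1$ on $[0,1]$. It differs from $\mu$ by $\bigO_c(1/n)$. Hence, with $\eta=\varepsilon/8$,
\begin{equation}\label{eq:mu}
\mu\ge4\eta\ \text{ if }p>p^*+\varepsilon,
\qquad\qquad
\mu\le-4\eta\ \text{ if }p<p^*-\varepsilon.
\end{equation}
So below the threshold the queue empties within $\bigO(\log n)$ steps. Above it, $|Q_k|>\eta k$ holds from step $\bigO(\log n)$ until step $\Omega(n)$.

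\medskip
\noindent\textbf{Bounding the number of hops.}
The diameter needs no second search. If $|Q_k|>\eta k$, then every node enqueued by $v_k$ has index larger than $(1+\eta)k$. Indices therefore grow geometrically down the BFS tree, and the tree has logarithmic depth.

\subsection{Regular small-world graphs}

In $\SWGreg$ there are no shortcuts, and we treat the matching edge at a node like a third ring edge. The same weights, with $a=p$, give the drift $2p-1$.

\section{Related Work}\label{sec:related}

Moore and Newman \cite{MN} derived the threshold non-rigorously with generating functions. Ball and Neal \cite{BN} proved a threshold theorem, by branching process approximation, for the closely related ``great circle'' epidemic. Percolation on small worlds is also discussed in Durrett's book \cite[Chapter 5]{Dur}.

The closest work is \cite{BCDPTZ}. Above the threshold, its proof truncates the local clusters on the ring, accepts only nodes far from all visited ones, and couples the resulting search with a Galton--Watson process. It repeats that search to raise the success probability. To bound the diameter it then runs a second, parallel search, analyzed with Janson's inequality for partly dependent variables. Below the threshold it uses a third search and negative binomial tails. Here Lemma~\ref{lem:drift} and one Chernoff-type bound replace all of these steps.

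Another route is to percolate the ring first and contract its arcs. Spencer and Wormald \cite{SW} and Janson and Spencer \cite{JS} showed that, when random edges are added to a graph with small components, the threshold is determined by the mean size of the component of a random node. For the percolated ring this mean tends to $(1+p)/(1-p)$, which identifies $p^*$. On that route the work lies in the general theorem, which \cite{JS} derives from the theory of inhomogeneous random graphs \cite{BJR}. It also concerns only component sizes, so the diameter needs a further argument.

The tools we use are standard. Viewing the queue as a random walk is the method of Karp \cite{Karp} and of Molloy and Reed \cite{MR}. Running a single search through its restarts, and applying one concentration estimate to the whole run, follows Krivelevich and Sudakov \cite{KS}. Weighting nodes by type comes from multi-type branching processes. Komj\'athy and Vadon \cite{KV} applied such processes to first passage percolation on small worlds, and Christoph, Morawski and Wigderson \cite{CMW} use a weighted exploration for percolation on general graphs. Random Hamilton cycles are a familiar building block of random regular graphs \cite{Wor}, and our depth bound is a form of the usual ball-growing argument. What we add is the observation that, once the ring is hidden, these tools apply to the unmodified BFS and prove the whole theorem at once.

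\appendix

\section{Preliminaries}\label{app:prelim}

\subsection{Revealing a random ring}

Attach two coins to every pair of nodes, all independent of each other and of the ring. One says whether the pair is open, should it be a ring edge. The other says whether it is a shortcut. The search is deterministic, so its history says only that the ring contains certain directed edges and that certain coins have certain values. Given the history, the ring is therefore uniform among the directed Hamilton cycles containing those edges, and the unread coins are independent of it and keep their original distribution.

\begin{fact}\label{fact:ring}
If a ring edge at $v_k$ is revealed when $f$ nodes are fresh, then, given the history, it leads to a fresh node with probability at least $f/n$.
\end{fact}

\begin{proof}
We may assume $f\ge1$. The revealed edges split the nodes into at most $n$ directed paths, and each fresh node is a path by itself. The possible rings correspond one-to-one to the cyclic orders of these paths. So the path that follows the path of $v_k$ is uniform among the other paths, and the same holds for the one that precedes it.
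\end{proof}

\subsection{A Chernoff-type bound}

Recall that $\eta=\varepsilon/8$, and set
\[
M=e^{5+7c},\qquad k_0=\big\lceil 8M\eta^{-2}(1+\log n)\big\rceil=\bigO_c(\varepsilon^{-2}\log n).
\]

\begin{lemma}\label{lem:tail}
Suppose that each $X_i$ is determined by the end of step $i$, and that $\E_i[X_i]\le-\eta$ and $\E_i[e^{|X_i|}]\le M$. Then $\Prc{X_0+\dots+X_{k-1}\ge-2}\le n^{-2}$ whenever $k_0\le k\le n$.
\end{lemma}

\begin{proof}
Let $\theta=\eta/(2M)\le1$. The power series of the exponential gives $e^{\theta x}\le1+\theta x+\theta^2e^{|x|}$, so
\[
\E_i\big[e^{\theta X_i}\big]\le1-\theta\eta+\theta^2M\le e^{-\eta^2/(4M)}.
\]
By successive conditioning and Markov's inequality, the probability in question is at most $e^{2\theta-k\eta^2/(4M)}\le n^{-2}$.
\end{proof}

\section{The \texorpdfstring{$\SWG(n,c/n)$}{SWG(n,c/n)} Model above the Threshold}\label{app:above}

\subsection{Proof of Lemma~\ref{lem:drift}}

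This proof holds for every $p$. Let $m=m_k$, and let $r$ be the value of $r(v_k)$ at time $k$. Until line~4 begins, every node that is not fresh is one of $v_0,\dots,v_{m-1}$ or a ring neighbor of one of them. So at least $n-3m$ nodes are fresh. We follow the weight of the queue line by line.

\smallskip
\emph{Line 2} decreases it by $1+a-ar$.

\smallskip
\emph{Line 3} reveals $2-r$ edges. Let $\xi$ be the change caused by one of them, say $\{v_k,u\}$. If $u$ is already in the queue, then $\xi=-a$. If $u$ is enqueued now, then $\xi$ is its new weight, which is at most $1$ and equals $1$ if $u$ was fresh. Otherwise $\xi=0$. In all cases
\[
-1\le\xi\le\mathbf 1\{\text{the edge is open}\},
\]
with equality on the right if $u$ was fresh. The edge is open with probability $a$, and by Fact~\ref{fact:ring} the node $u$ fails to be fresh with probability at most $3m/n$. Hence the conditional mean of $\xi$ lies between $a-6m/n$ and $a$.

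\smallskip
\emph{Line 4} reads only unread coins, since each shortcut coin read earlier involves one of $v_0,\dots,v_{k-1}$. So each undiscovered node is enqueued independently with probability $q=pc/n$. Its weight lies in $[0,1+a]$, and equals $1+a$ if it is fresh. The mean gain is therefore at most $pc(1+a)$ and at least $q(n-3m)(1+a)\ge pc(1+a)-6cm/n$.

\smallskip
The upper bounds add up to
\[
-(1+a-ar)+(2-r)a+pc(1+a)=\mu,
\]
and the lower bounds add up to at least $\mu-(12+6c)m/n$. Finally, $|\Delta_k|\le4+2B$, where $B$ is the number of nodes enqueued in line~4, and $\E_k[e^{2B}]\le(1+q(e^2-1))^n\le e^{7c}$. \qed

\subsection{Wrapping up: proof of Claim 1 of Theorem~\ref{thm:main}}\label{ssec:claim1}

Let $\delta=\eta/(12+6c)$ and $N=\lfloor\delta n/2\rfloor$. Put $X_i=2\eta-\Delta_i$ if $m_i\le\delta n$, and $X_i=-\eta$ otherwise. By Lemma~\ref{lem:drift} and \eqref{eq:mu}, $\E_i[\Delta_i]\ge3\eta$ whenever $m_i\le\delta n$. Also $|X_i|\le1+|\Delta_i|$, so Lemma~\ref{lem:tail} applies. By a union bound, with probability at least $1-1/n$ we have $X_0+\dots+X_{k-1}<0$ for all $k_0\le k\le N$. Assume this event. The rest of the proof is deterministic.

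\medskip
\noindent\textbf{The queue is long.} We claim that
\begin{equation}\label{eq:long}
|Q_k|>\eta k\qquad\text{for all }k_0\le k\le N.
\end{equation}
If $m_k>\delta n$, then $|Q_k|=m_k-k>k$. Otherwise $m_i\le\delta n$ for all $i\le k$, so our event says that $S_k>2\eta k$, and \eqref{eq:S} gives the claim.

\medskip
\noindent\textbf{One tree is large.} A root enqueued in step $k$ makes $|Q_k|=1$. Since $\eta k_0\ge1$, \eqref{eq:long} rules this out for $k_0\le k\le N$. So the last root up to time $N$ is some $v_j$ with $j<k_0$. Join each of $v_{j+1},\dots,v_{m_N-1}$ to the node that enqueued it. This gives a tree $T\subseteq G_p$, rooted at $v_j$, with more than $N-k_0=\Omega_c(\varepsilon n)$ nodes.

\medskip
\noindent\textbf{The tree is shallow.} A child of $v_k$ has index at least $m_k=k+|Q_k|$. Hence indices increase along any downward path of $T$, and after $k_0$ edges the index is at least $k_0$. All parents in $T$ have index less than $N$, so by \eqref{eq:long} each further edge multiplies the index by more than $1+\eta$. As indices are less than $n$, the depth of $T$ is at most
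\[
k_0+\frac{\log n}{\log(1+\eta)}=\bigO_c(\varepsilon^{-2}\log n).
\]
The subgraph of $G_p$ induced by the nodes of $T$ has diameter at most twice this. \qed

\section{The \texorpdfstring{$\SWG(n,c/n)$}{SWG(n,c/n)} Model below the Threshold}\label{app:below}

We prove Claim 2 of Theorem~\ref{thm:main}. A second root is enqueued only after the whole component of $s$ has been dequeued. So if that component has more than $k_0$ nodes, $s$ is the only root up to time $k_0$, and $S_{k_0}\ge-2$ by \eqref{eq:S}. By Lemma~\ref{lem:drift} and \eqref{eq:mu}, Lemma~\ref{lem:tail} applies with $X_i=\Delta_i$, so this has probability at most $n^{-2}$. A union bound over $s$ completes the proof of Theorem~\ref{thm:main}. \qed

\section{The \texorpdfstring{$\SWGreg$}{3-SWG(n)} Model}\label{app:reg}

We prove Theorem~\ref{thm:reg}. After the random relabeling, the ring and the matching are independent and uniform. View their union as a $3$-regular multigraph. Each pair of nodes has one coin, which declares it open with probability $a=p$, so parallel edges share a coin. There are no shortcuts. In Algorithm~\ref{alg:bfs}, and in the definitions of ``fresh'' and of $r(v)$, read ``ring or matching edge'' for ``ring edge''.

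Weights now lie in $[1-2p,1+p]\subseteq[-1,2]$. Each step makes at most four nodes cease to be fresh. So all roots up to any time $k<n/4$ are fresh and have positive weight, and $S_k\le2|Q_k|$ still holds for such $k$. This range includes every $k\le N$. The second inequality in \eqref{eq:S} is needed only for $p<1/2$, and it holds there because all weights are positive.

We next check Lemma~\ref{lem:drift}. During step $k$ at least $n-4m_k$ nodes are fresh. Fact~\ref{fact:ring} also holds for matching edges, since the partner of $v_k$ is uniform among the other nodes whose matching edge is unrevealed. Consider the change $\xi$ caused by revealing $\{v_k,u\}$. If a parallel edge was revealed before, then $u$ is not fresh and is not enqueued now, so $-1\le\xi\le0$. Otherwise the coin is unread and, as before, $-1\le\xi\le\mathbf 1\{\text{the edge is open}\}$, with equality on the right for fresh $u$. So the conditional mean of $\xi$ lies between $p-8m_k/n$ and $p$. Since $-(1+p-pr)+(3-r)p=2p-1$, we obtain
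\[
2p-1-24\,\frac{m_k}{n}\le\E_k[\Delta_k]\le2p-1
\qquad\text{and}\qquad|\Delta_k|\le5.
\]
Thus the bounds of Lemma~\ref{lem:drift} hold with $\mu=2p-1$ and $c=2$, and \eqref{eq:mu} holds with $p^*=1/2$. Subsection~\ref{ssec:claim1} and Appendix~\ref{app:below} use nothing else about the model, so they apply unchanged. \qed

\section{The Reed-Frost Process}\label{app:rf}

We prove Corollary~\ref{cor:rf}. Claim 2 is immediate: when all components have at most $k_0$ nodes, the process infects at most $k_0|I_0|$ nodes and ends by time $k_0$.

For Claim 1, it suffices that the tree $T$ of Subsection~\ref{ssec:claim1} contain a source. Start the search from a fixed new label. Given the relabeled graph and all coins, the $n$ relabelings that produce its directed ring are equally likely, and they differ by rotations. So each single source is a uniformly random node, independent of the search. It therefore lies in $T$ with probability at least $(1-1/n)(N-k_0)/n=\Omega(1)$.

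Now let $|I_0|\ge\log n$, and keep only $b=\lceil\log n\rceil$ of the sources. The probability that one of them is among $v_0,\dots,v_{k_0-1}$ is at most $bk_0/n$. Every other node discovered by time $N$ lies in $T$. So it remains to show that w.h.p. steps $0,\dots,N-1$ discover some source. Condition on the relabeling. This fixes the ring and the sources, and leaves the distribution of the coins and of the matching unchanged.

In $\SWG(n,c/n)$, discovering no source requires $b$ unread shortcut coins to fail in each of $N$ steps. This has probability at most $(1-q)^{bN}=n^{-\Omega(1)}$.

In $\SWGreg$, these steps reveal at least $N/2$ matching edges. Call a revealed matching edge a \emph{hit} if it leads from $v_k$ to a source that is not a ring neighbor of $v_k$. The coin of a hit is unread until that moment. If no source is discovered, then no hit is open, and one of the following occurs.
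\begin{itemize}
\item Some source is matched to a ring neighbor. This has probability at most $2b/(n-1)$.
\item There are at least $b/2$ hits, all closed. This has probability at most $(1-p)^{b/2}$.
\item More than $b/2$ sources stay undiscovered, with unrevealed matching edges, throughout these steps. As long as this is so, each matching edge revealed is an open hit with conditional probability at least $p(b/2-2)/n$. So this case has probability at most $(1-p(b/2-2)/n)^{N/2}$.
\end{itemize}
All three bounds are $n^{-\Omega(1)}$. \qed

\end{document}
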